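\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\usepackage{enumerate}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\BX}{\mathcal{B}\langle X \rangle}
\newcommand{\BoX}{\mathcal{B}_0\langle X \rangle}
\DeclareMathOperator{\NC}{NC}

\title[Colorings and the Bercovici-Pata Bijection]{Colorings and a Short Proof of the Operator-Valued Bercovici-Pata Bijection.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bercovici and Pata proved in 1999 that classical, free and Boolean convolution powers obey the same limit theorems. For operator-valued distributions, the free and Boolean cases were matched by Belinschi, Popa and Vinnikov, and the monotone case was added by Anshelevich and Williams. We give a short proof of the operator-valued theorem. The moments of a monotone convolution power form a sum over colorings, and one inversion lemma turns this sum into both directions of the limit theorem. The same lemma settles the free and Boolean cases. No differential equation appears, and the additivity of monotone cumulants is a consequence of the proof instead of its main step. We also obtain an elementary proof that monotone infinitely divisible distributions embed in convolution semigroups. An appendix examines the role of continuity when moments converge only pointwise.
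\end{abstract}

\maketitle

\section{Introduction}

Whether the sums in a triangular array converge does not depend on which of the standard notions of independence is imposed on its rows, provided that each row is identically distributed. For probability measures on the line, this was discovered by Bercovici and Pata \cite{BP} in the classical, free and Boolean theories, and extended to the monotone theory by Anshelevich and Williams \cite{AW14}. For distributions with values in a unital C$^{\ast}$-algebra $\B$, the statement reads as follows.

\begin{Thm}\label{main}
Let $\gamma \in \B$ be self-adjoint and let $\sigma : \BX \to \B$ be completely positive. Let $\mu_i : \BX \to \B$ be unital $\B$-bimodule maps, and let $k_i \to \infty$ be positive integers. Then each of the conditions below implies the others.
\begin{enumerate}
\item\label{free} (Free) $\mu_i^{\boxplus k_i} \to \nu_{\boxplus}^{\gamma,\sigma}$.
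\item\label{boolean} (Boolean) $\mu_i^{\uplus k_i} \to \nu_{\uplus}^{\gamma,\sigma}$.
\item\label{monotone} (Monotone) $\mu_i^{\rhd k_i} \to \nu_{\rhd}^{\gamma,\sigma}$.
\item\label{moments} $k_i \mu_i[X] \to \gamma$ and, for every $n \geq 2$,
\[
k_i \mu_i[X b_1 X \cdots b_{n-1} X] \to \sigma[b_1 X \cdots X b_{n-1}].
\]
\end{enumerate}
\end{Thm}

The three limits are the distributions whose free, Boolean and monotone cumulants are prescribed by $\gamma$ and $\sigma$. Convergence means convergence of moments, in either of the two senses of Definition~\ref{Defn:convergence}. The free and Boolean parts of the theorem go back to Belinschi, Popa and Vinnikov \cite{BPV}. The full statement is the main result of Anshelevich and Williams \cite{AW16}.

The work in the proof in \cite{AW16} goes into the identity $K^{\mu^{\rhd k}} = k K^{\mu}$ for monotone cumulants. There the cumulants are defined by a sum over partitions, a computation with orders on nested blocks yields a differential equation, and uniqueness for that equation yields the identity. One can instead follow Hasebe and Saigo \cite{HS11,HS14}. They show that the moments of $\mu^{\rhd k}$ are polynomials in $k$, define the cumulants as the linear coefficients, and then establish both additivity and the partition formula. Jekel and Liu \cite{JL} developed cumulants and Bercovici-Pata bijections for the larger class of tree convolutions.

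Our observation is that this exact identity is not needed. Directly from the definition of monotone convolution,
\[
\mu^{\rhd k} = \sum_{\pi} \omega_k(\pi) \, (k\mu)_{\pi},
\]
where $\pi$ runs over non-crossing partitions and $\omega_k(\pi)$ is the probability of a simple event concerning a random coloring of the blocks of $\pi$. These probabilities converge to the coefficients that define $\nu_{\rhd}^{\gamma,\sigma}$, and they equal $1$ on one-block partitions. The relation is therefore triangular, and limits pass through it in both directions although its coefficients vary with $k$. The monotone cumulants of $\mu_i$ never enter, and neither does positivity or exponential boundedness of $\mu_i$.

The ingredients have clear precedents. Expansions of monotone moments in non-crossing partitions appear in Popa \cite[Section~5]{Popa} and in \cite[Section~3]{HS14}. Counting colorings is how Muraki \cite{Muraki} and Saigo \cite{Saigo} prove the monotone central limit theorem. Closest to our count is the work of Jekel, Oussi and Wysocza\'nski \cite{JOW}, who count digraph homomorphisms to pass from a scalar Boolean limit theorem to limit theorems for many other convolutions. Induction on the degree is the standard way to compare moments with cumulants in a limit \cite[Lecture~13]{NS}. What we add is to run that induction on the coloring expansion itself, which gives the converse implication and removes the theory of monotone cumulants from the proof.

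Section~\ref{prelim} fixes the definitions. Section~\ref{bijection} contains the whole proof of Theorem~\ref{main} and relies on no outside result except the uniform boundedness principle. In Section~\ref{semigroups} we show that $\nu_{\rhd}^{\gamma,\sigma}$ is completely positive and recover the second main result of \cite{AW16}, the embedding of infinitely divisible distributions in semigroups. The Berkson-Porta theory of \cite{AW16} for more general self-maps of the half-plane is a separate matter, which we neither use nor reprove. The Appendix shows that the continuity assumed for pointwise convergence cannot be omitted.

\section{Preliminaries}\label{prelim}

We write $\BX$ for the $\ast$-algebra freely generated by $\B$ and a self-adjoint variable $X$, and $\BoX$ for the span of the monomials
\[
P = b_0 X b_1 \cdots X b_n, \qquad b_j \in \B,
\]
of degree $n \geq 1$. The letters $X$ in $P$ are numbered by $[n] = \{1, \ldots, n\}$. Cutting $P$ at the letters in a set $V \subset [n]$ of size $m$ gives a factorization
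\begin{equation}\label{cut}
P = P_0 X P_1 \cdots X P_m .
\end{equation}
The positions of the letters in $P_j$ form the $j$th \emph{gap} of $V$. If that gap is empty, then $P_j \in \B$.

\begin{Defn}
A \emph{functional} is a linear $\B$-bimodule map $\BoX \to \B$. A \emph{distribution} is a linear $\B$-bimodule map $\mu : \BX \to \B$ with $\mu[1] = 1$. We identify a distribution with its restriction to $\BoX$, and $k\mu$ denotes $k$ times this restriction.

For a linear map $\tau$ on $\BX$ or $\BoX$, let $\|\tau\|_n \in [0,\infty]$ be the norm of its \emph{component of degree $n$}, the multilinear map $(b_0, \ldots, b_n) \mapsto \tau[b_0 X \cdots X b_n]$. We call $\tau$ \emph{continuous} if every $\|\tau\|_n$ is finite, and \emph{exponentially bounded} if $\|\tau\|_n \leq C R^n$ for some $C, R > 0$. A linear map $\tau : \BX \to \B$ is \emph{completely positive} (CP) if every matrix $(\tau[Q_i^{\ast} Q_j])_{i,j=1}^N$ with $Q_i \in \BX$ is positive. The exponentially bounded CP distributions form the set $\Sigma_0$.
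\end{Defn}

CP maps are continuous. Indeed, $b \mapsto \tau[Q^{\ast} b Q]$ is positive on $\B$, hence bounded. By polarization each component of $\tau$ is separately continuous, and so it is bounded.

\begin{Defn}\label{Defn:convergence}
Let $\rho$ be a continuous functional. We allow two meanings of $\rho_i \to \rho$ (compare \cite{BPV}), one of which is to be fixed throughout.
\begin{enumerate}[(i)]
\item \emph{In norm}: $\|\rho_i - \rho\|_n \to 0$ for every $n$. Nothing more is assumed about the $\rho_i$.
\item \emph{Pointwise}: $\|\rho_i[P] - \rho[P]\| \to 0$ for every $P$. Here all the maps considered are assumed continuous, as is automatic for CP maps.
\end{enumerate}
\end{Defn}

In both cases, convergence in degree $n$ forces $\|\rho_i\|_n$ to be bounded for large $i$; in case (ii) this is the uniform boundedness principle. Consequently, substituting convergent components into one another preserves convergence.

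Let $\NC(n)$ be the set of non-crossing partitions of $[n]$, let $|\pi|$ be the number of blocks of $\pi$, and let $1_n$ be the partition with one block. For distinct blocks, $U \prec V$ means that $V$ lies between two points of $U$. The minimal blocks are called \emph{outer}. We denote by $o(\pi)$ the number of total orders on the blocks that extend $\prec$.

For a functional $\rho$, Speicher's nested evaluation $\rho_\pi$ \cite{Speicher} is described recursively. Set $\rho_{\emptyset}[b] = b$. If $V$ is an outer block of $\pi$, then every other block lies in a single gap of $V$. With $\pi_j$ the restriction of $\pi$ to the $j$th gap and $P_j$ as in \eqref{cut},
\begin{equation}\label{nested}
\rho_\pi[P] = \rho\bigl[\rho_{\pi_0}[P_0] \, X \, \rho_{\pi_1}[P_1] \cdots X \, \rho_{\pi_m}[P_m]\bigr].
\end{equation}
By bimodularity the choice of $V$ is immaterial. Thus $\rho_\pi$ is a composition of components of $\rho$ whose degrees are the block sizes, and $(t\rho)_\pi = t^{|\pi|}\rho_\pi$.

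\begin{Defn}
A \emph{weight} is a scalar function $\omega$ on $\bigsqcup_{n \geq 1} \NC(n)$ with $\omega(1_n) = 1$ for all $n$. It acts on functionals by
\[
S_\omega(\rho)[P] = \sum_{\pi \in \NC(n)} \omega(\pi) \rho_\pi[P], \qquad \deg P = n.
\]
Let $\omega_{\boxplus} = 1$, let $\omega_{\uplus}$ be the indicator of the partitions into intervals, and let $\omega_{\rhd}(\pi) = o(\pi)/|\pi|!$. For $\star \in \{\boxplus, \uplus, \rhd\}$ we abbreviate $S_{\omega_\star}$ to $S_\star$. If $\mu = S_\star(\kappa)$, then $\kappa$ is the free, Boolean or monotone \emph{cumulant functional} of $\mu$. It exists and is unique by Lemma~\ref{inversion}.

For $\gamma \in \B$ and linear $\sigma : \BX \to \B$, define a functional and three distributions by
\[
\rho^{\gamma,\sigma}[X] = \gamma, \qquad \rho^{\gamma,\sigma}[XQX] = \sigma[Q], \qquad \nu_\star^{\gamma,\sigma} = S_\star(\rho^{\gamma,\sigma}).
\]
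\end{Defn}

Every functional has the form $\rho^{\gamma,\sigma}$ for exactly one such pair. Condition \eqref{moments} of Theorem~\ref{main} says that $k_i \mu_i \to \rho^{\gamma,\sigma}$.

\begin{Defn}
\emph{Free} and \emph{Boolean convolution} add the corresponding cumulant functionals \cite{Speicher,ABFN}. In particular, for $\star \in \{\boxplus, \uplus\}$ and $\mu = S_\star(\kappa)$, we have $\mu^{\star k} = S_\star(k\kappa)$. \emph{Monotone convolution} is given, in the notation \eqref{cut}, by
\begin{equation}\label{convolution}
(\mu \rhd \nu)[P] = \sum_{V \subset [n]} \mu\bigl[\nu[P_0] \, X \, \nu[P_1] \cdots X \, \nu[P_m]\bigr].
\end{equation}
We use the same formula when $\mu$ is replaced by any linear map $\tau : \BX \to \B$.
\end{Defn}

Formula \eqref{convolution} is the usual definition written in terms of moments \cite{Popa,HS14}. To see this, for strictly upper triangular $b \in M_d(\B)$ form the finite sum
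\[
H_\tau(b) = \sum_{n \geq 0} \tau[b(Xb)^n],
\]
with $\tau$ applied entrywise. If $b$ has superdiagonal $b_0, \ldots, b_n$ and no other entries, the upper right corner of $H_\tau(b)$ is $\tau[P]$, so $H_\tau$ determines $\tau$. Multiplying out shows that \eqref{convolution} is equivalent to
\begin{equation}\label{composition}
H_{\tau \rhd \nu} = H_\tau \circ H_\nu .
\end{equation}
Hence $\rhd$ is associative. For $\mu \in \Sigma_0$, the series $H_\mu(b)$ converges for all small $b$ and is the continuation of $F_\mu(b^{-1})^{-1}$, where $F_\mu$ is the reciprocal Cauchy transform. So on $\Sigma_0$, \eqref{composition} is the rule $F_{\mu \rhd \nu} = F_\mu \circ F_\nu$ used in \cite{AW16}.

\section{The Bercovici-Pata Bijection.}\label{bijection}

\begin{Lemma}\label{inversion}
Let $\omega$ be a weight.
\begin{enumerate}[(a)]
\item $S_\omega$ is a bijection of the set of functionals, and $S_\omega(\rho)$ is continuous exactly when $\rho$ is.
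\item Let $\omega_i$ be weights with $\omega_i(\pi) \to \omega(\pi)$ for every $\pi$, and let $\rho$ be continuous. Then
\[
\rho_i \to \rho \quad \Longleftrightarrow \quad S_{\omega_i}(\rho_i) \to S_\omega(\rho).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
In degree $n$, the difference $S_\omega(\rho) - \rho = \sum_{\pi \neq 1_n} \omega(\pi)\rho_\pi$ involves only components of $\rho$ of degree less than $n$. Part (a) follows by recursion on $n$.

For (b), assume that one of the two limits holds, and suppose inductively that both hold in degrees less than $n$. Then $(\rho_i)_\pi \to \rho_\pi$ for all $\pi \in \NC(n)$ other than $1_n$, so
\[
S_{\omega_i}(\rho_i) - \rho_i \to S_\omega(\rho) - \rho \quad \text{in degree } n.
\]
Therefore the other limit also holds in degree $n$.
\end{proof}

\begin{Defn}
Given a \emph{coloring} $c : [n] \to [k]$, call $p$ and $q$ equivalent if they have the same color and no smaller color occurs between them. Let $\pi(c)$ be the partition into equivalence classes.
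\end{Defn}

For example, the coloring $(1,3,2,3,2,1,2)$ gives the blocks $\{1,6\}$, $\{2\}$, $\{3,5\}$, $\{4\}$, $\{7\}$. The partition $\pi(c)$ is non-crossing: if $p < q < p' < q'$ with $p \sim p'$ and $q \sim q'$, then $c(p) \leq c(q) \leq c(p') = c(p)$, and so $p \sim q$.

\begin{Lemma}\label{expansion}
For every distribution $\mu$ and monomial $P$ of degree $n$,
\[
\mu^{\rhd k}[P] = \sum_{c : [n] \to [k]} \mu_{\pi(c)}[P].
\]
\end{Lemma}

\begin{proof}
We use induction on $k$, the case $k = 1$ being trivial. Given $c$, let $V = c^{-1}(1)$ and let $c_j$ be the restriction of $c$ to the $j$th gap of $V$. Points in different gaps are separated by the color $1$. So if $V \neq \emptyset$, then $V$ is an outer block of $\pi(c)$, and the restriction of $\pi(c)$ to the $j$th gap is $\pi(c_j)$. By \eqref{nested},
\[
\mu_{\pi(c)}[P] = \mu\bigl[\mu_{\pi(c_0)}[P_0] \, X \cdots X \, \mu_{\pi(c_m)}[P_m]\bigr].
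\]
This also holds for $V = \emptyset$, since $\mu$ fixes $\B$. For fixed $V$, the $c_j$ range independently over the colorings of the gaps by the $k-1$ remaining colors. By induction, summing over them gives the term indexed by $V$ in formula \eqref{convolution} for $\mu \rhd \mu^{\rhd (k-1)}$. Now sum over $V$.
\end{proof}

\begin{Prop}\label{weights}
There are weights $\omega_k$, with $\omega_k(\pi) \to \omega_{\rhd}(\pi)$ for every $\pi$ as $k \to \infty$, such that for all distributions $\mu$,
\[
\mu^{\rhd k} = S_{\omega_k}(k\mu).
\]
\end{Prop}

\begin{proof}
For $\pi \in \NC(n)$ put
\[
\omega_k(\pi) = k^{-|\pi|} \, \#\{c : [n] \to [k] \mid \pi(c) = \pi\}.
\]
The formula is then Lemma~\ref{expansion}. The colorings counted here are constant on the blocks of $\pi$. Thus $\omega_k(\pi)$ is the probability that $\pi(c) = \pi$ when the blocks of $\pi$ are colored independently and uniformly at random. In particular $\omega_k(1_n) = 1$.

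Two of the blocks share a color with probability at most $\binom{|\pi|}{2}/k$, which tends to $0$. Condition on the colors being distinct. Then $\pi(c) = \pi$ exactly when no block has a smaller color between two of its points, that is, when the colors increase along $\prec$. All $|\pi|!$ relative orders of the colors are equally likely, so this has conditional probability $o(\pi)/|\pi|!$.
\end{proof}

Theorem~\ref{main} is the case $\rho = \rho^{\gamma,\sigma}$ of the following statement.

\begin{Thm}\label{limit}
Let $\rho$ be a continuous functional, let $\mu_i$ be distributions, and let $k_i \to \infty$ be positive integers. For each $\star \in \{\boxplus, \uplus, \rhd\}$,
\[
k_i \mu_i \to \rho \quad \Longleftrightarrow \quad \mu_i^{\star k_i} \to S_\star(\rho).
\]
\end{Thm}

\begin{proof}
For $\rhd$, we have $\mu_i^{\rhd k_i} = S_{\omega_{k_i}}(k_i\mu_i)$ and $\omega_{k_i} \to \omega_{\rhd}$ by Proposition~\ref{weights}. The claim is Lemma~\ref{inversion}(b).

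For $\boxplus$ and $\uplus$, write $\mu_i = S_\star(\kappa_i)$. Then
\[
\mu_i^{\star k_i} = S_\star(k_i\kappa_i), \qquad k_i\mu_i = S_{\omega_i'}(k_i\kappa_i), \qquad \text{where } \omega_i'(\pi) = k_i^{1-|\pi|}\omega_\star(\pi).
\]
The weights $\omega_i'$ tend to the indicator of the one-block partitions, which acts as the identity. By Lemma~\ref{inversion}(b), each side of the claim is equivalent to $k_i\kappa_i \to \rho$.
\end{proof}

The identity on which the earlier proofs rest now comes as a consequence.

\begin{Cor}\label{additivity}
For a continuous functional $\rho$ and $s,t \geq 0$,
\[
S_{\rhd}(s\rho) \rhd S_{\rhd}(t\rho) = S_{\rhd}((s+t)\rho).
\]
In particular, passing from a continuous distribution $\mu$ to $\mu^{\rhd k}$ multiplies the monotone cumulants by $k$.
\end{Cor}

\begin{proof}
Since $S_{\rhd}(0)$ is the unit for $\rhd$, we may take $s,t > 0$. Let $\lambda_k$ be the distribution that restricts to $\rho/k$. Apply Theorem~\ref{limit} to the three powers in
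\[
\lambda_k^{\rhd \lfloor sk \rfloor} \rhd \lambda_k^{\rhd \lfloor tk \rfloor} = \lambda_k^{\rhd (\lfloor sk \rfloor + \lfloor tk \rfloor)},
\]
and pass to the limit in the finite sum \eqref{convolution}.
\end{proof}

\begin{Remark}
In \cite{AW16} the notation $\mu^{\rhd t}$ is first introduced by scaling the monotone cumulants. Theorem~\ref{limit} holds under that reading too, even for real $k_i \to \infty$, because the second paragraph of its proof works for any weight.
\end{Remark}

\section{L\'evy-Hin\v{c}in Representations for Monotone Convolution Semigroups.}\label{semigroups}

We now bring in positivity. Write each distribution as $\mu = \nu_{\uplus}^{\gamma_\mu,\sigma_\mu}$. We take from the literature the following description of positivity in terms of Boolean cumulants \cite{PV,ABFN}.

\begin{Thm}\label{BooleanLH}
A distribution $\mu$ is CP if and only if $\gamma_\mu$ is self-adjoint and $\sigma_\mu$ is CP. It lies in $\Sigma_0$ if and only if, in addition, $\sigma_\mu$ is exponentially bounded.
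\end{Thm}

When $\tau$ is a distribution, the next lemma is due to Popa \cite{Popa}. We need it for general $\tau$.

\begin{Lemma}\label{positivity}
If $\tau : \BX \to \B$ is CP and $\nu$ is a CP distribution, then $\tau \rhd \nu$ is CP.
\end{Lemma}

\begin{proof}
To a monomial $P$ and a set $V$ as in \eqref{cut}, attach the pair $U = P_0$, $T = X\nu[P_1] \cdots X\nu[P_m]$, with $T = 1$ if $V = \emptyset$. Given polynomials $Q_1, \ldots, Q_N$, write each as a sum of monomials, and let $(U_a,T_a)_{a \in A_i}$ list all the pairs arising from $Q_i$. A set of letters in a product of two monomials consists of a set of letters in each factor. Since $\nu$ preserves adjoints, \eqref{convolution} therefore gives
\[
(\tau \rhd \nu)[Q_i^{\ast}Q_j] = \sum_{a \in A_i} \sum_{a' \in A_j} \tau\bigl[T_a^{\ast} \, \nu[U_a^{\ast}U_{a'}] \, T_{a'}\bigr].
\]
The matrix $(\nu[U_a^{\ast}U_{a'}])$, indexed by $\bigsqcup_i A_i$, is positive, so it equals $D^{\ast}D$ for a matrix $D$ over $\B$. With $Y_{r,i} = \sum_{a \in A_i} D_{r,a}T_a$, the right-hand side becomes $\sum_r \tau[Y_{r,i}^{\ast}Y_{r,j}]$. As a matrix in $i,j$, this is a sum of positive matrices.
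\end{proof}

\begin{Cor}\label{limitCP}
If $\gamma$ is self-adjoint and $\sigma$ is CP, then $\nu_{\rhd}^{\gamma,\sigma}$ is CP. If $\sigma$ is also exponentially bounded, then $\nu_{\rhd}^{\gamma,\sigma} \in \Sigma_0$.
\end{Cor}

\begin{proof}
As in \cite{AW16}, consider the CP distributions $\lambda_k = \nu_{\uplus}^{\gamma/k,\sigma/k}$. They satisfy $\lambda_k^{\uplus k} = \nu_{\uplus}^{\gamma,\sigma}$, so $\lambda_k^{\rhd k} \to \nu_{\rhd}^{\gamma,\sigma}$ by Theorem~\ref{main}. Each $\lambda_k^{\rhd k}$ is CP by Lemma~\ref{positivity}, and hence so is the limit.

If $\sigma$ is exponentially bounded, choose $M$ with $\|\rho^{\gamma,\sigma}\|_n \leq M^n$ for all $n \geq 1$. Since $0 \leq \omega_{\rhd} \leq 1$ and $|\NC(n)| \leq 4^n$, we get $\|\nu_{\rhd}^{\gamma,\sigma}\|_n \leq (4M)^n$.
\end{proof}

For the converse we need a bound on convolution roots that is uniform in their order. Bounds of this kind are proved analytically in \cite[Section~3]{AW16}, and Jekel \cite{Jekel} compares the support radii of the factors in a composition of $F$-transforms. The following is an algebraic form of such a comparison.

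\begin{Prop}\label{roots}
Let $\lambda$ be a CP distribution and $\mu = \lambda^{\rhd k}$. If $\|\sigma_\mu\|_n \leq CR^n$ for all $n \geq 0$, then $\|k\sigma_\lambda\|_n \leq CR^n$ for all $n \geq 0$.
\end{Prop}

\begin{proof}
For any distribution $\nu$, sorting interval partitions by their first block gives
\begin{equation}\label{firstblock}
H_\nu(b) = b + bA_\nu(b)H_\nu(b), \qquad A_\nu(b) = \gamma_\nu + H_{\sigma_\nu}(b).
\end{equation}
This equation determines $H_\nu(b)$, as $bA_\nu(b)$ is strictly upper triangular. Let $h = H_\lambda(b)$ and $g = H_\nu(h)$. Then $(1 - bA_\lambda(b))h = b$ and $g = h + hA_\nu(h)g$. Multiplying the second equation on the left by $1 - bA_\lambda(b)$, we obtain
\[
g = b + b\bigl(A_\lambda(b) + A_\nu(h)\bigr)g.
\]
By \eqref{composition}, this is equation \eqref{firstblock} for the pair $(\gamma_\lambda + \gamma_\nu, \ \sigma_\lambda + \sigma_\nu \rhd \lambda)$. Therefore
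\begin{equation}\label{domination}
\sigma_{\nu \rhd \lambda} = \sigma_\lambda + \sigma_\nu \rhd \lambda .
\end{equation}
Evaluating at $1$ and iterating gives $\sigma_\mu[1] = k\sigma_\lambda[1]$, so $a := \|\sigma_\lambda[1]\| \leq C/k$. Taking $\nu = \lambda^{\rhd (k-1)}$ in \eqref{domination}, we see from Theorem~\ref{BooleanLH} and Lemma~\ref{positivity} that both $\sigma_\lambda$ and $\sigma_\mu - \sigma_\lambda$ are CP.

Let $Q_0$ be a monomial of degree $n$ whose coefficients are contractions, and put $Q_{j+1} = Q_j^{\ast}Q_j$. Then $Q_j$ is a monomial of the same kind, of degree $2^jn$, and $0 \leq \sigma_\lambda[Q_j] \leq \sigma_\mu[Q_j]$ for $j \geq 1$. The Schwarz inequality reads $\|\sigma_\lambda[Q_j]\|^2 \leq a\|\sigma_\lambda[Q_{j+1}]\|$. Iterating it,
\[
\|\sigma_\lambda[Q_0]\| \leq a^{1-2^{-j}}\|\sigma_\mu[Q_j]\|^{2^{-j}} \leq a^{1-2^{-j}}C^{2^{-j}}R^n .
\]
As $j \to \infty$, the right-hand side tends to $aR^n \leq CR^n/k$.
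\end{proof}

\begin{Thm}\label{embedding}
For $\mu \in \Sigma_0$, the following three properties are equivalent.
\begin{enumerate}[(a)]
\item $\mu$ is $\rhd$-infinitely divisible: for each $k$ there is $\lambda_k \in \Sigma_0$ with $\lambda_k^{\rhd k} = \mu$.
\item $\mu = \nu_{\rhd}^{\gamma,\sigma}$ with $\gamma$ self-adjoint and $\sigma$ CP and exponentially bounded.
\item $\mu = \mu_1$ for a monotone convolution semigroup $\{\mu_t\}_{t \geq 0} \subset \Sigma_0$ whose moments are continuous in $t$.
\end{enumerate}
The pair $(\gamma,\sigma)$, the roots and the semigroup are unique, and $\mu_t = \nu_{\rhd}^{t\gamma,t\sigma}$.
\end{Thm}

\begin{proof}
If (b) holds, then $\mu_t = \nu_{\rhd}^{t\gamma,t\sigma}$ is a semigroup in $\Sigma_0$ by Corollaries~\ref{additivity} and~\ref{limitCP}, and its moments are polynomials in $t$. This gives (c), which clearly gives (a).

Assume (a), and use Lemma~\ref{inversion}(a) to write $\mu = S_{\rhd}(\rho^{\gamma,\sigma})$ with $\rho^{\gamma,\sigma}$ continuous. The sequence $\lambda_k^{\rhd k}$ is constant, so $\lambda_k^{\uplus k} \to \nu_{\uplus}^{\gamma,\sigma}$ by Theorem~\ref{limit}. By Lemma~\ref{inversion}(b), this means that $k\gamma_{\lambda_k} \to \gamma$ and $k\sigma_{\lambda_k} \to \sigma$. Now Theorem~\ref{BooleanLH} shows that $\gamma$ is self-adjoint and $\sigma$ is CP, and Proposition~\ref{roots} shows that $\sigma$ is exponentially bounded.

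The pair is unique because $S_{\rhd}$ is injective, and the $k$th root is unique because $\lambda \mapsto S_{\omega_k}(k\lambda)$ is injective. The roots determine the semigroup at rational times, and continuity determines it at all times.
\end{proof}

\begin{Remark}
The pairs in (b) also parametrize the Boolean and the freely infinitely divisible elements of $\Sigma_0$ \cite{PV}. Hence
\[
\nu_{\boxplus}^{\gamma,\sigma} \longleftrightarrow \nu_{\uplus}^{\gamma,\sigma} \longleftrightarrow \nu_{\rhd}^{\gamma,\sigma}
\]
are bijections between the three infinitely divisible classes, and by Theorem~\ref{main} they preserve domains of attraction. If exponential boundedness is dropped throughout, the same proof without Proposition~\ref{roots} gives Theorem~\ref{embedding} for arbitrary CP distributions.
\end{Remark}

\appendix

\section{Pointwise convergence and discontinuous moments}

For convergence in norm, Theorem~\ref{main} holds for arbitrary unital bimodule maps $\mu_i$. For pointwise convergence we assumed that they are continuous, and some such assumption is necessary.

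\begin{Prop}
If $\B$ is infinite dimensional, there are distributions $\mu_k$ such that $k\mu_k[P] \to 0$ for every $P \in \BoX$, while $\mu_k^{\rhd k}[X^3] \to \frac12 \neq \nu_{\rhd}^{0,0}[X^3]$.
\end{Prop}

\begin{proof}
Choose linearly independent $a_k \in \B$ with $\|a_k\| \to 0$, and extend them to a Hamel basis. Let $f_k : \B \to \mathbb{C}$ be the coordinate map of $a_k$. For each fixed $b$, we have $f_k(b) = 0$ for all large $k$. Define $\mu_k$ by
\[
k\mu_k[X] = a_k, \qquad k\mu_k[XbX] = f_k(b)1,
\]
with all components of higher degree equal to zero. Then $k\mu_k[P] \to 0$ for every $P \in \BoX$. In the formula of Proposition~\ref{weights} for $\mu_k^{\rhd k}[X^3]$, every term tends to zero except the one for $\pi = \{\{1,3\},\{2\}\}$. That term is $\omega_k(\pi)f_k(a_k)1$, which tends to $\frac12$.
\end{proof}

\end{document}
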